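# Jet Extension of Symmetric Differentials on Bounded Symmetric Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adachi, for the disc, and Lee and Seo, for the ball, showed that every symmetric differential on a compact quotient $\Gamma\backslash\Omega$ is the leading jet along the diagonal of a weighted $L^2$ holomorphic function on $\Gamma\backslash(\Omega\times\Omega)$. We solve this extension problem for all bounded symmetric domains. A symmetric differential extends exactly when its components in an explicit list of resonant signatures vanish. The extension then lies in every weighted Bergman space and has minimal norm. The obstruction does occur, for instance on a compact manifold of dimension six. As an application, we describe all holomorphic functions on $\Gamma\backslash(\Omega\times\Omega)$ and compute their weighted norms.

## 1. Introduction

In 2021, Adachi [A] described the holomorphic functions on the quotient of the bidisc by the diagonal action of a cocompact Fuchsian group. He obtained them by extending holomorphic differentials off the diagonal. The extensions are square integrable for weights that general extension theorems of Ohsawa–Takegoshi type do not seem to reach. Lee and Seo carried this theory over to compact ball quotients [LS1], studied ball quotients of finite volume [LS2], and found an integral formula for the extension [LS3]. Seo [Se] studied the pseudoconvexity of bundles whose fibres are arbitrary bounded symmetric domains.

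To our knowledge, the extension problem has remained open for irreducible domains of rank at least two. It has three parts. Which symmetric differentials extend? How fast do the extensions grow? Do they account for all holomorphic functions? We answer all three questions for compact quotients.

Let $\Omega$ be a bounded symmetric domain, $G$ the identity component of its automorphism group, and $\Gamma\subset G$ a discrete subgroup. Put
$$X=\Gamma\backslash\Omega,\qquad Y=\Gamma\backslash(\Omega\times\Omega).$$
A function $f\in\mathcal O(Y)$ has *leading jet* $\psi\in H^0(X,S^NT^*X)$ if
$$f(z,z+u)=\psi(z,u)+O(|u|^{N+1}).$$
We write $A^2_\alpha(Y)$, $\alpha>-1$, for the weighted Bergman spaces, see Subsection 3.6. We take $\Omega$ irreducible, of rank $r$ and characteristic multiplicities $a,b$, until Subsection 8.7, which treats products.

### 1.1. Resonant signatures

The bundle $S^NT^*X$ splits into irreducible summands indexed by the partitions $m=(m_1\ge\dots\ge m_r\ge0)$ of $N$. We call $m$ the *signature*. Let $t$ be the least index with $m_t=m_r$. We call $m$ *resonant* if
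$$4m_r=(2t+j-3)\,a\qquad\text{for some even } j \text{ with } 2\le j\le r-t+1 .$$
This forces $r\ge2$ and $4\mid a$. The complete list is as follows.

| Domain | $a$ | Resonant signatures |
|---|---|---|
| Types I, III, V | $2,\ 1,\ 6$ | none |
| Type II of rank $r$ | $4$ | $m_r$ odd and $2t-1\le m_r\le t+r-2$ |
| Type IV of dimension $d$ | $d-2$ | $(k,k)$ if $d=4k+2$, otherwise none |
| Type VI | $8$ | $(2,2,2)$, and $(k,6,6)$ for $k\ge7$ |

### 1.2. Extension and obstruction

The existence theorem needs no compactness.

**Theorem 7.4.** *Let $\Gamma$ be any discrete subgroup, and let $\psi\ne0$ be a square-integrable symmetric differential of non-resonant signature $m$. Then $\psi$ is the leading jet of a function $\Phi\psi\in\mathcal O(Y)$ with*
$$\|\Phi\psi\|_\alpha^2=B_m(\alpha)\,\|\psi\|^2<\infty\qquad\text{for all }\alpha>-1 .$$

The constant $B_m(\alpha)$ is given by a recursion and does not depend on $\Gamma$. On compact quotients the restriction on $m$ is necessary.

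**Theorem 8.2.** *Let $X$ be compact. For a symmetric differential $\psi$ of degree $N$, the following are equivalent:*

1. *$\psi$ is the leading jet of a function in $\bigcap_{\alpha>-1}A^2_\alpha(Y)$;*
2. *$\psi$ is the leading jet of a holomorphic function defined near the diagonal of $Y$;*
3. *all resonant components of $\psi$ vanish.*

Thus the theorem of Adachi and Lee–Seo holds unchanged for matrix balls and Siegel spaces. It is false in general.

**Theorem 8.3.** *For each $r\ge2$, some compact smooth quotient of the domain of $\mathrm{SO}^*(4r)$ carries a symmetric differential of degree $r$ that is not the leading jet of any holomorphic function near the diagonal.*

We do not determine which other resonant signatures occur on compact quotients.

### 1.3. Bergman spaces

**Theorem 8.5.** *Let $X$ be compact. Each $f\in\mathcal O(Y)$ has a unique locally uniformly convergent expansion $f=\sum_m\Phi\psi_m$ with $\psi_m$ of non-resonant signature $m$. Moreover, $\|f\|_\alpha^2=\sum_mB_m(\alpha)\|\psi_m\|^2$.*

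It follows that $\Phi\psi$ is the extension of least norm, and that the Hardy space of $Y$ contains only constants.

### 1.4. Casimir operators

Like Adachi and Lee–Seo, we solve a system of equations for the Taylor coefficients along the diagonal and compute their norms from eigenvalues. Two difficulties are new in higher rank. The eigenvalue differences may vanish or be negative, so the system need not be solvable. Also, each coefficient depends on several earlier ones, so the norms do not come as a single product.

We solve the system by splitting a filtered module with a Casimir operator. This technique appears in Cohen, Manin, and Zagier [CMZ], who attribute it to Beilinson. Raum and Shepler [RS] formulate it for complete filtrations with distinct eigenvalues. We need a variant that separates only one eigenvalue from the rest, and we obtain the separation from unitarity. The positivity argument is of the kind used to classify unitary highest weight modules [EHW, J]. For the norms, we compare the recursion with an averaging process on partitions.

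Equivariant maps from forms on $\Omega$ to forms on $\Omega\times\Omega$ are known as holographic operators; see Kobayashi and Pevzner [KP] and Nakahama [N1, N2]. The map $\Phi$ is an operator of this kind in weight zero, where $\psi$ may generate a singular unitary module. In type IV, resonance corresponds to the pole of a scalar conformal block at the dimension of a free field [KPS].

### 1.5. Outline

Section 2 collects facts on polynomials, and Section 3 derives the equations for the Taylor coefficients. Section 4 gives the splitting lemma, which we combine with the Casimir operator in Section 5. Section 6 shows that resonance is the only obstacle to the splitting. We construct $\Phi$ in Section 7 and treat compact quotients in Section 8. Appendix A estimates $B_m(\alpha)$, and Appendix B constructs the counterexample.

### 1.6. Notation

Lie algebras are complexified. A sum $\sum_v$ runs over an orthonormal basis of the vector space $V$ containing $\Omega$. If $\Gamma$ has torsion, objects on $X$ and $Y$ mean $\Gamma$-invariant objects on $\Omega$ and $\Omega\times\Omega$.

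## 2. Symmetric domains and polynomials

General references for this section are [L], [FK1], and [FK2].

### 2.1. The domain and its group

We take $\Omega\subset V$ in its Harish-Chandra realization, and set $a=2$ if $r=1$. The genus is $p=2+(r-1)a+b$. The Bergman kernel is a multiple of $h(z,w)^{-p}$, where $h(z,w)=1-(z|w)+\cdots$ is the Jordan triple determinant. The stabilizer $K\subset G$ of $0$ is connected and acts unitarily on $V$.

For $v\in V$, let $\partial_v$ be the holomorphic derivative in direction $v$, and let $\ell_v$ be multiplication by $(w|v)$. The transvections at $0$ are the flows $\exp(sY_v)$ of vector fields $\partial_v-q_v$. Here $q_v$ is a quadratic holomorphic vector field, conjugate-linear in $v$, with divergence $p\,(w|v)$.

For $\alpha>-1$, let $\mu_\alpha$ be the probability measure on $\Omega$ proportional to $h(w,w)^\alpha\,dw$.

### 2.2. Partitions

Partitions have at most $r$ parts, and $e_i$ denotes the $i$-th unit vector. The box in row $i$ and column $j$ has *content*
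$$\xi(i,j)=j-1-(i-1)a/2 .$$
We write $n'\prec n$ if $n$ arises from $n'$ by adding one box, and $\xi(n/n')$ for the content of that box. Put
$$(\nu)_n=\prod_{\square\in n}\big(\nu+\xi(\square)\big),\qquad c(n)=2\sum_{\square\in n}\xi(\square)=\sum_i n_i\big(n_i-1-(i-1)a\big).$$

### 2.3. Standard formulas

We give the space $\mathcal P$ of holomorphic polynomials on $V$ the Fischer inner product, for which $\|1\|=1$ and $\partial_v^*=\ell_v$. By Schmid [Sc], $\mathcal P=\bigoplus_n\mathcal P_n$ is a sum of pairwise inequivalent irreducible $K$-modules, with $\mathcal P_n$ homogeneous of degree $|n|$. Let $d_n$, $\Pi_n$, and $E_n(z,w)$ be the dimension, the orthogonal projection, and the reproducing kernel of $\mathcal P_n$. We use three published formulas.

The first is the norm formula of Faraut and Korányi [FK1]:
$$\int_\Omega|P|^2\,d\mu_\alpha=\frac{\|P\|^2}{(\alpha+p)_n}\qquad\text{for }P\in\mathcal P_n. \tag{2.4}$$

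The second is the Pieri rule for Jack polynomials [La], which applies since $E_n(w,w)$ is a Jack polynomial in the squared singular values of $w$. It reads
$$(z|w)\,E_{n'}(z,w)=\sum_{n\succ n'}\beta(n,n')\,E_n(z,w), \tag{2.5}$$
where
$$\beta(n,n-e_i)=\Big(n_i+\tfrac{(r-i)a}2\Big)\prod_{j\ne i}\frac{n_i-n_j+(j-i-1)a/2}{n_i-n_j+(j-i)a/2}.$$
Each factor of the product lies in $(0,2]$. Hence
$$0<\beta(n,n-e_i)\le2^r(n_i+ra). \tag{2.6}$$

The third is Upmeier's dimension formula [U], of which we need only the order of magnitude:
$$d_n\asymp\prod_i(1+n_i)^b\prod_{i<j}(1+n_i-n_j)^a. \tag{2.7}$$

The next lemma collects some known consequences. We include the proof to fix normalizations.

**Lemma 2.8.** *Let $P\in\mathcal P_{n'}$.*

1. *We have $\Pi_n\ell_vP=0$ unless $n'\prec n$. In that case $\sum_v\|\Pi_n\ell_vP\|^2=\frac{d_n}{d_{n'}}\beta(n,n')\|P\|^2$.*
2. *We have $q_vP=\sum_{n\succ n'}\xi(n/n')\,\Pi_n\ell_vP$.*
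3. *The operator $\Delta=\sum_vq_v\partial_v$ acts on $\mathcal P_n$ by $c(n)$, and $c(n)=\sum_{n'\prec n}\xi(n/n')\beta(n,n')$.*

*Proof.* The nonnegative operator $\sum_v\ell_v\Pi_{n'}\partial_v$ has kernel $(z|w)E_{n'}(z,w)$. By (2.5) it equals $\sum_{n\succ n'}\beta(n,n')\Pi_n$. Its trace on $\mathcal P_n$ is $\sum_v\|\Pi_n\ell_v\Pi_{n'}\|_{\rm HS}^2$. This gives (1) by Schur's lemma.

Put $\nu=\alpha+p$. The maps $P\mapsto(\det g')^{\nu/p}\,P\circ g$ preserve the norm of $L^2(\mu_\alpha)$. Differentiating along $\exp(sY_v)$ shows that $\partial_v-q_v-\nu\ell_v$ is skew-symmetric on polynomials. Comparing degrees, the adjoint of $\partial_v$ for $\mu_\alpha$ is $q_v+\nu\ell_v$. Now (2.4) gives
$$\Pi_n(q_v+\nu\ell_v)P=\frac{(\nu)_n}{(\nu)_{n'}}\,\Pi_n\ell_vP,$$
which is (2).

By (2) and the first paragraph, the $K$-invariant operator $\Delta$ acts on $\mathcal P_n$ by $\tilde c(n)=\sum_{n'\prec n}\xi(n/n')\beta(n,n')$. By (2), the polynomial $q_v\ell_u1$ is symmetric in $u$ and $v$. It follows that $[\Delta,\ell_u]=2q_u$. Together with (1) and (2), this gives $\tilde c(n)-\tilde c(n')=2\xi(n/n')$. As $\tilde c(0)=0$, we obtain $\tilde c=c$. ∎

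## 3. Taylor expansion along the diagonal

### 3.1. Raising and lowering operators

In the Lie algebra $\mathfrak g$ of $G$, put
$$U_v=\tfrac12(Y_v-iY_{iv}),\qquad L_v=-\tfrac12(Y_v+iY_{iv}).$$
Then $Y_v=U_v-L_v$, with $U_v$ linear and $L_v$ conjugate-linear in $v$. In a unitary representation, $U_v$ and $L_v$ are adjoint on smooth vectors. Under the action $P\mapsto P\circ g^{-1}$ they act on $\mathcal P$ by $-\partial_v$ and $-q_v$. Let $\mathfrak q$ be the parabolic subalgebra spanned by $\mathfrak k$ and the $L_v$.

### 3.2. The Cauchy–Riemann equations

The map $(g,w)\mapsto(g0,gw)$ makes $G\times\Omega$ a principal $K$-bundle over $\Omega\times\Omega$. We identify a function $f$ on $Y$ with
$$F(g,w)=f(g0,gw).$$
This is a function on $\Gamma\backslash G\times\Omega$ with $F(gk,w)=F(g,kw)$. We let $\mathfrak g$ act on the variable $g$ by right derivatives.

**Lemma 3.3.** *The function $f$ is holomorphic if and only if $F$ is holomorphic in $w$ and $L_vF=q_vF$ for all $v$. This also holds for locally integrable $f$, with the equations taken in the sense of distributions.*

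*Proof.* Put $f_g(z,w)=f(gz,gw)$, and suppose $f$ is smooth and holomorphic in $w$. The chain rule gives
$$Y_vF(g,w)=\big(\partial^z_v+\bar\partial^z_v\big)f_g(0,w)+(\partial_v-q_v)F(g,w).$$
The part conjugate-linear in $v$ reads $(q_v-L_v)F=\bar\partial^z_vf_g(0,w)$. Thus the fields $q_v-L_v$ and the antiholomorphic derivatives in $w$ project onto a spanning set of $T^{0,1}(\Omega\times\Omega)$. Weak solutions of $\bar\partial f=0$ are holomorphic, so both claims follow. ∎

Expand $F=\sum_nF_n$ with $F_n(g,\cdot)\in\mathcal P_n$. By Lemma 2.8, the equations of Lemma 3.3 become
$$L_vF_n=\sum_{n'\prec n}\xi(n/n')\,\Pi_n\ell_vF_{n'}\qquad\text{for all }v\in V. \tag{3.4}$$

### 3.5. Symmetric differentials

We identify a symmetric differential $\psi$ with the function $\psi(g,w)=\psi(g0,g'(0)w)$. It has signature $m$ if $\psi(g,\cdot)\in\mathcal P_m$ for all $g$. Holomorphy means that $L_v\psi=0$ for all $v$. A function $f$ has leading jet $\psi$ exactly when $F$ equals $\psi$ plus terms of higher degree.

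Let $\mathcal H=L^2(\Gamma\backslash G)$, let $\mathcal H^\infty$ be its space of smooth vectors, and put
$$\mathcal F_n=(\mathcal H^\infty\otimes\mathcal P_n)^K,\qquad\|F_n\|^2=\int_{\Gamma\backslash G}\|F_n(g,\cdot)\|^2\,dg .$$
The *coefficients* of $F_n$ are its coordinates in a basis of $\mathcal P_n$. They have $K$-type $\mathcal P_n^*$.

Let $\mathcal S_m$ be the space of square-integrable holomorphic symmetric differentials of signature $m$. The coefficients of $\psi\in\mathcal S_m$ generate a quotient of a generalized Verma module, so they are finite under $K$ and under the centre of $\mathcal U(\mathfrak g)$. By [HC, Theorem 1], each equals its convolution with some function in $C_c^\infty(G)$. Hence $\mathcal S_m\subset\mathcal F_m$.

### 3.6. Weighted Bergman spaces

For $f\in\mathcal O(Y)$ and $\alpha>-1$, define
$$\|f\|_\alpha^2=\int_{\Gamma\backslash G}\int_\Omega|F|^2\,d\mu_\alpha\,dg=\sum_n\frac{\|F_n\|^2}{(\alpha+p)_n}. \tag{3.7}$$
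The second equality is (2.4). The space $A^2_\alpha(Y)$ consists of those $f$ with finite norm. Up to a constant, (3.7) integrates $|f|^2\delta^{\alpha+p}$ against the product of the invariant measures, where $\delta=h(z,z)h(w,w)/|h(z,w)|^2$. For the disc and the ball these are the spaces of [A, LS1].

## 4. A splitting of filtered modules

**Lemma 4.1.** *Let $M$ be the union of submodules $M_0\subset M_1\subset\cdots$, and let $T$ be a module endomorphism preserving each $M_i$. Suppose that $T$ vanishes on $M_0$ and is bijective on $M_i/M_{i-1}$ for all $i\ge1$. Then $M=M_0\oplus TM$.*

*Proof.* By induction, $T$ is bijective on each $M_i/M_0$, hence on $M/M_0$. Surjectivity gives $M=M_0+TM$. If $Ty\in M_0$, then injectivity gives $y\in M_0$, so $Ty=0$. ∎

## 5. A Casimir operator and formal solutions

### 5.1. The Casimir operator

The Killing form on the real span of the $Y_v$ is proportional to $\operatorname{Re}(\cdot|\cdot)$. A multiple of the Casimir element of $\mathfrak g$ therefore has the form
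$$\mathcal C=\mathcal C_0-\sum_vU_vL_v,$$
where $\mathcal C_0$ is central in $\mathcal U(\mathfrak k)$ and has no constant term.

**Lemma 5.2.** *The element $\mathcal C_0$ acts on $\mathcal P_n^*$ by $c(n)$. In particular, $\mathcal C\psi=c(m)\psi$ for $\psi\in\mathcal S_m$.*

*Proof.* On the graded dual $\mathcal P^*$, the elements $U_v$ and $L_v$ act by the transposes of $\partial_v$ and $q_v$. This module is generated by evaluation at $0$, which is killed by $\mathfrak q$. Hence $\mathcal C$ vanishes on $\mathcal P^*$, and $\mathcal C_0$ acts as the transpose of $\Delta$. Now apply Lemma 2.8(3). ∎

### 5.3. Recursion on norms

**Lemma 5.4.** *Suppose that $F_n\in\mathcal F_n$ and $F_{n'}\in\mathcal F_{n'}$, for $n'\prec n$, satisfy (3.4). Suppose also that $\mathcal CF_n=\chi F_n$. Put $A_n=\|F_n\|^2/d_n$, and define $A_{n'}$ likewise. Then*
$$\big(c(n)-\chi\big)A_n=\sum_{n'\prec n}\xi(n/n')^2\,\beta(n,n')\,A_{n'} .$$

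*Proof.* Take squared norms in (3.4) and sum over $v$. The left side gives
$$\big\langle(\mathcal C_0-\mathcal C)F_n,F_n\big\rangle=\big(c(n)-\chi\big)d_nA_n .$$
The terms on the right are mutually orthogonal, because their coefficients have the inequivalent $K$-types $\mathcal P_{n'}^*$. By Lemma 2.8(1), the term of $n'$ contributes $\xi(n/n')^2\beta(n,n')\,d_nA_{n'}$. ∎

### 5.5. Solving the equations

Let $R(m)$ be the set of partitions $n\supset m$ such that no box of $n/m$ has content zero. Call a nonempty set $I\subset R(m)$ *initial* if $m\subset n'\subset n$ and $n\in I$ imply $n'\in I$.

**Proposition 5.6.** *Let $I\subset R(m)$ be initial, with $c(n)\ne c(m)$ for all $n\in I\setminus\{m\}$. For $\psi\in\mathcal S_m$ there are $F_n\in\mathcal F_n$, zero for $n\notin I$, such that $F_m=\psi$ and (3.4) holds for all $n\in I$.*

*Each $F_n$ is the image of $\psi$ under an element of $\mathcal U(\mathfrak g)\otimes\operatorname{Hom}(\mathcal P_m,\mathcal P_n)$ that does not depend on $\psi$. In particular, $\mathcal CF_n=c(m)F_n$.*

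*Proof.* By Lemma 2.8(2), the sums of the $\mathcal P_n$ over $R(m)$ and over $R(m)\setminus I$ are both $\mathfrak q$-submodules of $\mathcal P$. Let $W=\bigoplus_{n\in I}\mathcal P_n^*$ be the graded dual of their quotient. The $L_v$ lower the degree in $W$. Let $W_i$ be the part of degree at most $|m|+i$, so that $W_0=\mathcal P_m^*$, and put
$$M=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak q)}W,\qquad M_i=\mathcal U(\mathfrak g)\otimes_{\mathcal U(\mathfrak q)}W_i .$$
The quotient $M_i/M_{i-1}$ is the direct sum of the generalized Verma modules induced from the $\mathcal P_n^*$ with $n\in I$ and $|n|=|m|+i$. By Lemma 5.2, $\mathcal C$ acts on such a summand by $c(n)$. Lemma 4.1 with $T=\mathcal C-c(m)$ yields a $\mathfrak g$-equivariant projection $M\to M_0$.

Since $L_v\psi=0$, the coefficients of $\psi$ define a $\mathfrak g$-map $M_0\to\mathcal H^\infty$. The composite $W\to M\to M_0\to\mathcal H^\infty$ is a $\mathfrak q$-map. Its restriction to $\mathcal P_n^*$ is an element $F_n\in\mathcal F_n$, and its compatibility with the $L_v$ is (3.4). ∎

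## 6. Regular and resonant signatures

### 6.1. Adding a column

Fix $m$, let $t$ be the least index with $m_t=m_r$, and put $\eta=m_r-(t-1)a/2$. For $0\le j\le r-t+1$, set
$$m^{(j)}=m+e_t+\dots+e_{t+j-1}.$$
The $i$-th added box has content $\eta-(i-1)a/2$, so
$$c(m^{(j)})-c(m)=2j\big(\eta-(j-1)a/4\big). \tag{6.2}$$

**Definition 6.3.** The signature $m$ is *regular* if $c(n)>c(m)$ for all $n\in R(m)\setminus\{m\}$. It is *resonant* if $\eta=(j-1)a/4$ for some even $j$ with $2\le j\le r-t+1$.

This agrees with Subsection 1.1. In the resonant case, the contents of $m^{(j)}/m$ are odd multiples of $a/4$. Hence $m^{(j)}\in R(m)$ and $c(m^{(j)})=c(m)$, so $m$ is not regular.

**Lemma 6.4.** *If $m$ is not regular, then there is $j\ge1$ with $m^{(j)}\in R(m)$ and $\eta\le(j-1)a/4$.*

*Proof.* If $\eta<0$, take $j=1$. Suppose $\eta\ge0$, and choose $n\in R(m)\setminus\{m\}$ with $c(n)\le c(m)$. Some nonempty column of $n/m$ has mean content at most zero. Say it is column $k+1$ and occupies rows $i_0,\dots,i_1$. Then $k\ge m_r$. Also $i_0\le t$, since $i_0$ is the first row of $m$ of length at most $k$. Therefore
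$$m_r\le k\le(i_0+i_1-2)a/4\le(t+i_1-2)a/4 .$$
This says $\eta\le(i_1-t)a/4$, and in particular $i_1\ge t$. Put $j=i_1-t+1$. Since $n_{i_1}>m_r$, we have $m^{(j)}\subset n$, and so $m^{(j)}\in R(m)$. ∎

### 6.5. The role of unitarity

**Proposition 6.6.** *If $\mathcal S_m\ne0$, then $m$ is regular or resonant.*

*Proof.* Suppose $m$ is not regular, and take the least $j$ as in Lemma 6.4.

First assume $\eta=(j-1)a/4$. If $j$ were odd, the added box with index $(j+1)/2$ would have content zero, contrary to $m^{(j)}\in R(m)$. So $j$ is even and $m$ is resonant.

Now assume $\eta<(j-1)a/4$. By (6.2) and the minimality of $j$, the difference $c(m^{(i)})-c(m)$ is positive for $0<i<j$ and negative for $i=j$. Apply Proposition 5.6 to a nonzero $\psi\in\mathcal S_m$ and the initial set $\{m^{(0)},\dots,m^{(j)}\}$. Lemma 5.4 gives
$$\big(c(m^{(i)})-c(m)\big)A_{m^{(i)}}=\kappa_iA_{m^{(i-1)}}\qquad(1\le i\le j)$$
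with constants $\kappa_i>0$. Since $A_m>0$, we obtain $A_{m^{(j)}}<0$. This is impossible for a squared norm. ∎

## 7. The extension map

### 7.1. The norm constants

Let $m$ be regular. Put $u_m=1$ and $u_n=0$ for $n\notin R(m)$. For $n\in R(m)\setminus\{m\}$, define $u_n>0$ by
$$\big(c(n)-c(m)\big)u_n=\sum_{n'\prec n}\xi(n/n')^2\,\beta(n,n')\,u_{n'} . \tag{7.2}$$
Set
$$B_m(\alpha)=\frac1{d_m}\sum_n\frac{d_n\,u_n}{(\alpha+p)_n}.$$
We prove the next lemma in Appendix A.

**Lemma 7.3.** *We have $B_m(\alpha)<\infty$ for all $\alpha>-1$. If $m\ne0$, then $B_m(\alpha)\to\infty$ as $\alpha\downarrow-1$.*

**Theorem 7.4.** *Let $\Gamma\subset G$ be discrete, and let $m$ be non-resonant with $\mathcal S_m\neq0$. There is a linear map $\Phi:\mathcal S_m\to\mathcal O(Y)$ such that $\Phi\psi$ has leading jet $\psi$ and*
$$\|\Phi\psi\|^2_\alpha=B_m(\alpha)\|\psi\|^2<\infty\qquad\text{for all }\alpha>-1.$$

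*Proof.* By Proposition 6.6, $m$ is regular. Apply Proposition 5.6 with $I=R(m)$. Equation (3.4) then also holds for $n\notin R(m)$. Indeed, if $n'\prec n$ and $n'\in R(m)$, then $\xi(n/n')=0$, so both sides vanish.

Lemma 5.4 gives $\|F_n\|^2=(d_n/d_m)\,u_n\|\psi\|^2$. By (2.4) and Lemma 7.3, the orthogonal series $F=\sum_nF_n$ converges in $L^2(dg\,d\mu_\alpha)$ for every $\alpha>-1$. Its squared norm is $B_m(\alpha)\|\psi\|^2$.

The limit is holomorphic in $w$ and satisfies $F(gk,w)=F(g,kw)$. By (3.4),
$$(L_v-q_v)\sum_{|n|\le N}F_n=-q_v\sum_{|n|=N}F_n .$$
The right side tends to zero as a distribution. By Lemma 3.3, $F$ defines a holomorphic function $\Phi\psi$ on $Y$. Its term of lowest degree is $F_m=\psi$. ∎

**Remark 7.5.** For the disc and $m=(N)$ with $N\ge1$, the recursion (7.2) gives
$$B_N(\alpha)=\frac1{(\alpha+2)_N}\ {}_3F_2(N,N,N+1;\,2N,N+2+\alpha;\,1).$$
Up to the normalization of the norms, this is the constant found by Adachi [A].

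## 8. Applications to compact quotients

In this section $\Gamma$ is cocompact. Then each $\mathcal S_m$ is finite dimensional, and $\mathcal H$ is a Hilbert direct sum of irreducible representations $H_\lambda$. We write $\operatorname{pr}_\lambda$ for the projections. A *formal solution* is a family $F_n\in\mathcal F_n$ satisfying (3.4) for all $n$. Orthogonal projections that commute with $G$ preserve formal solutions.

**Lemma 8.1.** *Let $(F_n)$ be a formal solution and let $m$ be resonant. If $F_m\in\mathcal S_m$, then $F_m=0$.*

*Proof.* Project onto the sum of those $H_\lambda$ on which $\mathcal C$ acts by $c(m)$. By Lemma 5.2, this does not change $F_m$. We may therefore assume $\mathcal CF_n=c(m)F_n$ for all $n$.

Take $j$ as in Definition 6.3. All terms on the right in Lemma 5.4 are nonnegative, and the contents of $m^{(j)}/m$ are nonzero. Hence
$$\big(c(m^{(i)})-c(m)\big)A_{m^{(i)}}\ge\kappa_iA_{m^{(i-1)}}\qquad(1\le i\le j)$$
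with $\kappa_i>0$. If $A_m>0$, induction shows that the right side is positive for every $i$. But the left side vanishes for $i=j$. ∎

**Theorem 8.2.** *For a symmetric differential $\psi$ of degree $N$ on $X$, the following are equivalent:*

1. *$\psi$ is the leading jet of a function in $\bigcap_{\alpha>-1}A^2_\alpha(Y)$;*
2. *$\psi$ is the leading jet of a holomorphic function defined near the diagonal of $Y$;*
3. *all resonant components of $\psi$ vanish.*

*Proof.* Theorem 7.4, applied to each component, shows that (3) implies (1). Clearly (1) implies (2). Under (2), the Taylor coefficients $F_n$ are smooth on the compact manifold $\Gamma\backslash G$, so they form a formal solution. Those with $|n|=N$ are the components of $\psi$. Lemma 8.1 gives (3). ∎

**Theorem 8.3.** *For each $r\ge2$, some compact smooth quotient of the domain of $\mathrm{SO}^*(4r)$ carries a symmetric differential of degree $r$ for which the conditions of Theorem 8.2 fail.*

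*Proof.* Appendix B constructs a nonzero differential of signature $(1,\dots,1)$ on such a quotient. Here $a=4$, $t=1$, and $\eta=1$, so the signature is resonant with $j=2$. ∎

For $r=2$ this is a quadratic differential on a manifold of dimension six.

### 8.4. The space of all holomorphic functions

**Theorem 8.5.** *Each $f\in\mathcal O(Y)$ has a unique locally uniformly convergent expansion*
$$f=\sum_{m\ \mathrm{regular}}\Phi\psi_m,\qquad\psi_m\in\mathcal S_m .$$
*For every $\alpha>-1$, we have $\|f\|_\alpha^2=\sum_mB_m(\alpha)\|\psi_m\|^2$ in $[0,\infty]$.*

*Proof.* Say that $H_\lambda$ has *type* $m$ if it contains the coefficients of a nonzero element of $\mathcal S_m$. By irreducibility and the Poincaré–Birkhoff–Witt theorem, its $K$-finite vectors are then obtained from these coefficients by applying products of the $U_v$. Consider the action of the centre of $K$. It shows that $\mathcal P_n^*$ occurs in $H_\lambda$ only if $|n|>|m|$ or $n=m$. Thus $H_\lambda$ has at most one type. Only finitely many $H_\lambda$ have a given type.

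View $F$ as a holomorphic map $\Omega\to\mathcal H$, and suppose $\operatorname{pr}_\lambda F\ne0$. Its Taylor coefficients form a formal solution. By (3.4), a nonzero coefficient of lowest degree is killed by all $L_v$. It is therefore an element $\psi^\lambda\in\mathcal S_m$, where $m$ is the type of $H_\lambda$. By Lemma 8.1 and Proposition 6.6, $m$ is regular.

The difference $\operatorname{pr}_\lambda F-\Phi\psi^\lambda$ takes values in $H_\lambda$, solves (3.4), and has no terms of degree at most $|m|$. If it were nonzero, its lowest term would give $H_\lambda$ a second type. Hence $\operatorname{pr}_\lambda F=\Phi\psi^\lambda$.

Let $\psi_m$ be the sum of the $\psi^\lambda$ of type $m$. For every $w$, the expansion $F(\cdot,w)=\sum_m\Phi\psi_m(\cdot,w)$ is orthogonal in $\mathcal H$. Integrating over $w$ gives the norm formula. By Dini's theorem, the $\mathcal H$-norms of the tails tend to zero locally uniformly in $w$. So the series converges in $L^2_{\rm loc}(Y)$, and hence locally uniformly. Uniqueness follows by projecting onto the sum of the $H_\lambda$ of type $m$. ∎

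**Corollary 8.6.** *Let $\psi\in\mathcal S_m$ with $m$ regular. For each $\alpha>-1$, the function $\Phi\psi$ is the unique element of least norm in $A^2_\alpha(Y)$ with leading jet $\psi$. Any $f\in\mathcal O(Y)$ with $\sup_{\alpha>-1}\|f\|_\alpha<\infty$ is constant.*

*Proof.* Suppose $f$ has leading jet $\psi$. Its expansion has $\psi_m=\psi$ and no other term of degree at most $|m|$. The norm formula gives the first claim. The second follows from the norm formula and Lemma 7.3. ∎

### 8.7. Reducible domains

Let $\Omega=\Omega_1\times\dots\times\Omega_s$, and let $\Gamma$ be a discrete subgroup of $G_1\times\dots\times G_s$. We use the product measures $\mu_\alpha$. A signature is now a tuple of partitions. Call it resonant if some entry is resonant, and regular if all entries are regular. Theorems 7.4, 8.2, and 8.5 and Corollary 8.6 remain true, with $B_m$ the product of the constants of the factors.

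To see this, note that the Cauchy–Riemann system is the union of the systems (3.4) for the factors. Sections 5 and 6 apply to each $G_k$ separately, with the polynomial variables of the other factors as parameters. The operators of Proposition 5.6 for one factor commute with all operators belonging to the other factors. Their composite therefore solves the full system, and the norm ratios of Lemma 5.4 multiply. In Lemma 8.1, use the Casimir operator of a resonant factor and keep the other entries of the signature fixed. The remaining proofs are unchanged.

## Appendix A. Growth of the Taylor coefficients

We prove Lemma 7.3. Implied constants may depend on $\Omega$, $m$, and $\alpha$. For $n\in R(m)$, write
$$u_n=x_n\prod_{\square\in n/m}|\xi(\square)| .$$
Then (7.2) becomes
$$\big(c(n)-c(m)\big)x_n=\sum_{m\subset n'\prec n}|\xi(n/n')|\,\beta(n,n')\,x_{n'} . \tag{A.1}$$

*Upper bound.* If the last box of row $i$ has negative content, then $n_i\le 1+ra/2$. For such a box, $|\xi|\beta$ is bounded by (2.6). Lemma 2.8(3) therefore gives
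$$\sum_{n'\prec n}|\xi(n/n')|\,\beta(n,n')=c(n)+O(1).$$
Moreover, $c(n)\ge|n|^2/r-O(|n|)$. Let $X_N$ be the maximum of $x_n$ over $|n|=N$. By (A.1), for large $N$ we have
$$X_N\le\big(1+O(N^{-2})\big)X_{N-1}.$$
Hence the $x_n$ are bounded.

Put $\nu=\alpha+p$, and allow $\alpha\ge-1$. All factors of $(\nu)_n$ are positive, since $p-1>(r-1)a/2$. For the box in column $j$ of a given row,
$$\frac{|\xi|}{\nu+\xi}=1-\frac{\nu}{j}+O(j^{-2}).$$
It follows that, for $n\in R(m)$,
$$\frac1{(\nu)_n}\prod_{\square\in n/m}|\xi(\square)|\asymp\prod_i(1+n_i)^{-\nu}. \tag{A.2}$$
By (2.7) and $b+(r-1)a=p-2$, we have $d_n\ll\prod_i(1+n_i)^{p-2}$. Thus
$$B_m(\alpha)\ll\sum_n\prod_i(1+n_i)^{-2-\alpha},$$
which is finite for $\alpha>-1$.

*Lower bound.* Let $m\ne0$ and consider $n=m+je_1$ with $j\ge1$. The added boxes have positive content, so $n\in R(m)$. The only term on the right of (A.1) is $n'=n-e_1$.

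In the identity of Lemma 2.8(3), the terms from rows $2,\dots,r$ are bounded in $j$, by (2.6). Hence $\xi(n/n')\beta(n,n')=c(n)+O(1)$. The positive ratio $x_n/x_{n'}$ is therefore $1+O(j^{-2})$, and $x_n$ tends to a positive limit.

By (2.7), $d_n\asymp j^{p-2}$. By (A.2), the term of $n$ in the series for $B_m$ at $\alpha=-1$ is of order $1/j$. The series thus diverges at $\alpha=-1$. Each term increases as $\alpha\downarrow-1$, so monotone convergence completes the proof. ∎

## Appendix B. A resonant theta differential

We construct the differential used in Theorem 8.3 by restricting a theta constant. The use of symplectic embeddings and theta functions to produce forms on compact quotients is classical; see [Sa] and [An].

### B.1. The domain

Let $\Omega$ consist of the skew-symmetric complex $2r\times2r$ matrices $z$ with $1-zz^*>0$. It has rank $r$ and $a=4$. The Pfaffian spans $\mathcal P_{(1,\dots,1)}$. Using blocks of size $2r$, put $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
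$$\mathrm{SO}^*(4r)=\{g\in\mathrm{SU}(2r,2r):g^TSg=S\}.$$
Its elements satisfy $\bar g_{11}=g_{22}$ and $\bar g_{12}=-g_{21}$. They act by
$$gz=(g_{11}z+g_{12})\,D(g,z)^{-1},\qquad D(g,z)=g_{21}z+g_{22}.$$
From $g^TSg=S$ we get $d(gz)=(D^T)^{-1}\,dz\,D^{-1}$. Hence $\varphi(z)\operatorname{Pf}(dz)$ is $\Gamma$-invariant exactly when
$$\varphi(\gamma z)=\det D(\gamma,z)\,\varphi(z)\qquad\text{for all }\gamma\in\Gamma. \tag{B.2}$$

### B.3. The lattice

Put $J=\operatorname{diag}(1_{2r},-\sqrt2\cdot1_{2r})$ and
$$\Gamma_0=\{g\in\mathrm{SL}_{4r}(\mathbb Z[i,\sqrt2]):\ g^*Jg=J,\ g^TSg=S\}.$$
These equations define a group over $\mathbb Q(\sqrt2)$. At the place where $\sqrt2>0$, conjugation by a suitable $\operatorname{diag}(\rho,\rho^{-1})$ with $\rho>0$ identifies it with $\mathrm{SO}^*(4r)$. At the other place $J$ is definite, so the group is compact. By Godement's criterion [BH], $\Gamma_0$ is a cocompact lattice in $\mathrm{SO}^*(4r)$.

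### B.4. The theta constant

The group $\Gamma_0$ preserves the rational symplectic form
$$\omega(x,y)=\operatorname{tr}_{\mathbb Q(\sqrt2)/\mathbb Q}\operatorname{Im}(x^*Jy)\qquad\text{on }\mathbb Q(i,\sqrt2)^{4r}.$$
The complexification of this space is $W_1\oplus\overline W_1\oplus W_2\oplus\overline W_2$, where $W_1$ and $W_2$ are the copies of $\mathbb C^{4r}$ at the two places.

A point $z\in\Omega$ determines the negative subspace $\{(zy,y)\}$ of $W_1$ and its positive orthogonal complement $\{(x,z^*x)\}$. Let $\Lambda_z$ be the sum of the first subspace, the conjugate of the second, and one of $W_2$ and $\overline W_2$. For a suitable choice of the last summand and of the sign of $\omega$, each $\Lambda_z$ is a positive Lagrangian. It depends holomorphically and equivariantly on $z$.

The parametrizations above give a holomorphic frame of $\Lambda_z$. In this frame, $\gamma\in\Gamma_0$ acts on the three summands by $D(\gamma,z)$, by $\bar\gamma_{11}+\bar\gamma_{12}z^T=D(\gamma,z)$, and by a matrix of determinant one.

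Choose a symplectic basis over $\mathbb Q$. Then $\Lambda_z$ is spanned by the columns of $\binom{\tau(z)}{1}$, where $\tau$ is an equivariant holomorphic map to the Siegel upper half space of genus $8r$. Let $u(z)\neq0$ be the determinant of the first frame with respect to the second. The Siegel automorphy factor of $\gamma$ at $\tau(z)$ then has determinant
$$\det D(\gamma,z)^2\;\frac{u(\gamma z)}{u(z)}.$$

The theta constants with half-integral characteristics have no common zero, and their squares are modular of weight one for the congruence group $\Gamma(4,8)$; see [I]. Choose such a constant $\theta$ with $\theta(\tau(0))\ne0$, and put
$$\varphi=u^{-1/2}\cdot(\theta\circ\tau).$$
The square root exists since $\Omega$ is simply connected.

The group $\Gamma_0$ preserves a lattice, so a subgroup of finite index maps into $\Gamma(4,8)$. On this subgroup, (B.2) holds up to a sign. The sign is a character, because $\varphi\neq0$. Let $\Gamma$ be a torsion-free subgroup of finite index in its kernel. Then $\varphi(z)\operatorname{Pf}(dz)$ is a nonzero symmetric differential of signature $(1,\dots,1)$ on the compact manifold $\Gamma\backslash\Omega$. ∎
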